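\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\mM}{\mathcal M}
\newcommand{\nN}{\mathcal N}
\newcommand{\s}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\D}{\mathfrak D}
\newcommand{\M}{\mathfrak M}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\db}{\bar\partial}

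\title{\textbf{Seiberg--Witten and Gromov invariants for self-dual harmonic 2-forms, over the integers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerig showed that the Seiberg--Witten invariants of a closed minimal 4-manifold agree modulo 2 with counts of pseudoholomorphic curves in the complement of the zero set of a near-symplectic form, and he predicted that they agree over the integers. We prove this for every near-symplectic form. The signs are fixed by orienting a vector space with one dimension for each untwisted zero-circle; an ordering of the circles is not enough. A version for non-minimal 4-manifolds covers every spin-c structure.
\end{abstract}

\section{Introduction}

Taubes proved that the Seiberg--Witten invariants of a closed symplectic 4-manifold are signed counts of pseudoholomorphic curves \cite{T1}. Every closed oriented 4-manifold with $b^2_+>0$ carries a \emph{near-symplectic form}: a closed 2-form, self-dual for some metric, which vanishes transversally. Gerig defined integer counts of curves in the complement of the zero set of such a form \cite{G1} and proved that they equal the Seiberg--Witten invariants modulo 2 \cite[Theorems 1.2, 1.7]{G2}. This paper proves the equality over $\ZZ$, as predicted in \cite[Remark 1.3]{G2}.

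Let $X$ be a closed connected oriented smooth 4-manifold and let $\omega$ be any near-symplectic form on it. Its zero set $Z$ is a union of circles. The derivative of $\omega$ defines a nondegenerate traceless quadratic form on the normal bundle of $Z$. We orient $Z$ so that this form has exactly one negative eigenvalue, and we write $L_Z\to Z$ for the corresponding eigenline. A zero-circle is \emph{untwisted} if $L_Z$ is trivial over it, and \emph{twisted} otherwise. The space $H^0(Z;L_Z)$ of parallel sections has one dimension for each untwisted circle. It is oriented by ordering these circles and orienting $L_Z$ over each of them.

\begin{theorem}\label{thm:main}
An orientation of $H^0(Z;L_Z)$ determines a homology orientation of $X$ and the overall sign of the near-symplectic Gromov invariants. If $X$ is minimal then, with these choices,
\[
Gr_{X,\omega}(\s)=SW_X(\s)\in\Lambda^*H^1(X;\ZZ)
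\]
for every $\s\in\operatorname{Spin}^c(X)$. When $b^2_+(X)=1$, the right side is taken in the chamber of $\omega$.
\end{theorem}

Theorem~\ref{thm:general} removes the minimality hypothesis. It follows that the integers $Gr_{X,\omega}$ are independent of the almost complex structure and of the neighborhood of $Z$, and that they depend on $\omega$ only through a chamber and a homology orientation. This too was known only modulo 2. As an example, knot surgery on a K3 surface along the knot $5_2$ gives a non-symplectic manifold whose nonzero invariants are $2,-3,2$, up to an overall sign \cite{FS}. The congruence detects curves in only one of these three classes.

\begin{remark}
Signs were compared by Taubes for closed symplectic manifolds \cite{T1} and for symplectizations \cite[III, \S3.b]{T3}, and by Chen for exact cobordisms whose short Reeb orbits are all hyperbolic \cite[\S7]{C}. Here multiply covered tori, multiply covered planes and ends of higher multiplicity all occur together. We take the unoriented correspondence between curves and Seiberg--Witten solutions from Taubes and Gerig, in the form stated in Section~\ref{sec:review}, and compare orientations directly. The idea of orienting both sides by deforming to complex linear operators is Taubes'.
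\end{remark}

\subsection{Outline of the paper}

The rest of this section recalls the Gromov invariants, treats exceptional spheres, and shows why the orientations of $L_Z$ are needed. Section~\ref{sec:review} lists the results that we quote. Section~\ref{sec:orient} constructs the homology orientation and orients the moduli spaces. Section~\ref{sec:equate} proves that the signed counts of curves and of instantons agree on the complement of $Z$, and Section~\ref{sec:closed} glues the neighborhood of $Z$ back in. The appendix supplies contact forms for twisted circles, which \cite{G1,G2} allow only when they are non-contractible.

\subsection{The near-symplectic Gromov invariants}\label{sec:Gr}

Remove a tubular neighborhood $\nN=\bigsqcup\nN_k$ of $Z$, so that $X_0=X-\nN$ has concave contact boundary $(Y,\lambda)$ with components $Y_k\cong S^1\times S^2$. Let $\overline X_0$ be the completion. Over it, the positive spinor bundle of $\s$ splits as $E\oplus K^{-1}E$, and $\tau_\omega(\s)\in H_2(X_0,\partial X_0)$ denotes the dual of $c_1(E)$. Curves in this class are asymptotic to orbit sets of action less than a number $\rho_\s$. Fix $L\ge\rho_\s$.

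Call $\lambda$ \emph{adapted} if it is nondegenerate and $L$-flat, and each embedded Reeb orbit $\gamma$ with action $\mathcal A(\gamma)<L$ is either positive hyperbolic, or elliptic with rotation angle in $(0,\mathcal A(\gamma)/L)$ modulo 1. We choose $\nN$ so that $\lambda$ is adapted. This is possible by \cite[Lemma 3.9]{G1} for untwisted circles and by Lemma~\ref{lem:twisted} for twisted ones. One choice serves any given finite set of spin-c structures.

Let $\mathcal E_\omega$ be the set of classes of embedded symplectic spheres of square $-1$ in $X_0$. The invariant $Gr_{X,\omega}(\s)$ is defined to be zero unless
\begin{equation}\label{eq:exc}
e\cdot\tau_\omega(\s)\ge-1\quad\text{for all }e\in\mathcal E_\omega .
\end{equation}
Assume \eqref{eq:exc}, and let $d(\s)=\frac14(c_1(\s)^2-2\chi(X)-3\sigma(X))$. Choose generic oriented loops $\eta_1,\dots,\eta_p$ and $\frac12(d(\s)-p)$ generic points $z_i$ in $X_0$; these are the \emph{constraints}. Let $J$ be a generic cobordism-admissible almost complex structure. For an admissible orbit set $\Theta$, let $\mM_\Theta$ be the set of $J$-holomorphic currents of class $\tau_\omega(\s)$ and ECH index $d(\s)$ which are asymptotic to $\Theta$ and meet the constraints.

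\begin{definition}
Such a current $\cC=\{(C_k,d_k)\}$ is \emph{good} if the following hold.
\begin{itemize}
\item Its components are embedded and pairwise disjoint.
\item Each component with $d_k>1$ is \emph{special}: it has index zero, and it is a torus or a plane asymptotic to an embedded elliptic orbit which no other component approaches. Special components miss the constraints.
\item Each special torus is \emph{nondegenerate}: its deformation operator is invertible on all unbranched covers of degree at most $\max(4,d_k)$.
\item The union $C$ of the components with $d_k=1$ has Fredholm and ECH index $d(\s)$. It meets each $\eta_i$ at one point $w_i$, without tangency. If $D$ is the deformation operator on its normal bundle $N_C$, then evaluation is an isomorphism
\begin{equation}\label{eq:ev}
\ker D\to V:=\bigoplus_i N_C|_{z_i}\oplus\bigoplus_i N_C|_{w_i}/T\eta_i .
\end{equation}
\end{itemize}
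\end{definition}

By \cite[Propositions 3.13, 3.16]{G1}, $\mM_\Theta$ is a finite set of good currents, and it is empty unless $\mathcal A(\Theta)<L$. The weight of $\cC$ \cite[\S3.5]{G1} is
\[
q(\cC)=\epsilon(C)\prod_{d_k>1}r(C_k,d_k).
\]
Here $\epsilon(C)$ is the sign of \eqref{eq:ev} with respect to the coherent orientation of $\ker D$. The factor $r(C_k,d_k)$ is $1$ for a plane, and is Taubes' weight \cite{T2} for a torus. The chain
\[
\Phi_{Gr}=\sum_\Theta\sum_{\cC\in\mM_\Theta}q(\cC)\,\Theta
\]
is a cycle. Its class lies in the tensor product of the lowest nonzero groups $ECH_{\min}(Y_k)\cong\ZZ$ \cite[Theorem 5.1]{G2}. The value of $Gr_{X,\omega}(\s)$ on $[\eta_1]\wedge\dots\wedge[\eta_p]$ is the coefficient of this class with respect to a generator. Section~\ref{sec:closed} specifies the generator, using only data on $\nN$ and the orientation of $H^0(Z;L_Z)$.

\subsection{Exceptional spheres}

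If $e\in\mathcal E_\omega$ and $e\cdot\tau_\omega(\s)=-m\le-2$, call $\s-m\operatorname{PD}(e)$ a \emph{reduction} of $\s$. In the symplectic case this device is due to McDuff \cite{M} and Li--Liu \cite{LL}.

\begin{theorem}\label{thm:general}
Let $(X,\omega)$ and $\s$ be arbitrary, with signs and chamber as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] If $\s$ satisfies \eqref{eq:exc}, then $Gr_{X,\omega}(\s)=SW_X(\s)$.
\item[(b)] In general, apply reductions to $\s$ for as long as possible. If the process stops at $\s'$, then $SW_X(\s)$ is the part of $Gr_{X,\omega}(\s')$ of degree at most $d(\s)$. If it does not stop, then $SW_X(\s)=0$.
\end{itemize}
\end{theorem}

Part (a) contains the equality in Theorem~\ref{thm:main}, and it is proved in Section~\ref{sec:closed}.

\begin{proof}[Proof of (b), given (a)]
A reduction increases $d(\s)$ by $m(m-1)$ and decreases $c_1(\s)\cdot[\omega]$. By the blow-up formula \cite[Theorem 2.2]{OS}, it does not change the part of the Seiberg--Witten invariant of degree at most $d(\s)$. This proves the first claim.

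If the process does not stop and $SW_X(\s)\ne0$, we get infinitely many spin-c structures with nonzero invariant. This is impossible when $b_+^2>1$. When $b^2_+=1$, we have $(c_1\cdot[\omega])^2\ge c_1^2\,[\omega]^2\to\infty$ along the sequence, so eventually $c_1\cdot[\omega]<0$. The chamber of $\omega$ then contains all small perturbations. But for a fixed metric and small perturbations, only finitely many spin-c structures with $d\ge0$ admit solutions.
\end{proof}

In particular, if $SW_X$ vanishes whenever $d>0$, then $Gr_{X,\omega}(\s)=SW_X(\s)$ for all $\s$.

\subsection{An ordering of the zero-circles is not enough}

It was also expected in \cite[Remark 1.3]{G2} that $\omega$ and an ordering of its zero-circles determine a homology orientation. No such rule is natural under diffeomorphisms.

\begin{prop}
There is a near-symplectic form on $\CC P^2\#\CC P^2$ with one zero-circle, and an involution which preserves the form and reverses the homology orientation.
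\end{prop}

\begin{proof}
On the nonzero quaternions let $\omega_0(v,w)=\langle iv,w\rangle$ and $\iota(x)=x^{-1}$. The closed $\iota$-invariant form $\omega_0+\iota^*\omega_0$ equals $\langle(i+|x|^{-4}xix^{-1})v,w\rangle$. It is self-dual, and it vanishes transversally along the circle $\{|x|=1,\ xix^{-1}=-i\}$. The form $\iota^*\omega_0$ has a primitive of size $O(|x|^{-3})$, so we may cut it off at a large radius. There we attach the complement of a Darboux ball in $\CC P^2$. Do the same at the inner end using $\iota$. The involution extends and exchanges the two generators of $H^2_+$, while $H^1=0$.
\end{proof}

\section{Review of the unoriented correspondence}\label{sec:review}

\subsection{The equations}

Let $W$ be $\overline X_0$ or $\RR\times Y$, with the metric and Hermitian form $\widehat\omega$ of \cite[\S2.2]{G2}. Let $s$ be the cylindrical coordinate and $N_J$ the Nijenhuis tensor. Taubes' equations with parameter $r$ concern a connection $A$ on $E$ and a spinor $(\alpha,\beta)\in\Omega^0(E)\oplus\Omega^{0,2}(E)$. With $\varrho$ a fixed multiple of $\sqrt r$, they read
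\begin{equation}\label{eq:SW}
\begin{gathered}
\db_A\alpha+\db_A^*\beta+T\beta=0,\qquad F_A^{0,2}=\varrho^2\bar\alpha\beta+\mu',\\
i\langle F_A,\widehat\omega\rangle=\varrho^2(1-|\alpha|^2+|\beta|^2)+\mu''.
\end{gathered}
\end{equation}
The bundle map $T$ and the terms $\mu',\mu''$ are independent of $r$. Abstract perturbations are added only after $r$ is fixed, and are taken arbitrarily small.

Write a variation of $(A,\alpha,\beta)$ as $(\varrho(a-\bar a),\phi,\psi)$ with $a\in\Omega^{0,1}$, and put $\fb=(a,\phi,\psi)$. The gauge-fixed linearization $\D$ has components
\begin{equation}\label{eq:lin}
\begin{aligned}
\D^0\fb&=\db^*a-\varrho\bar\alpha\phi&&+\ T'a+\varrho\beta*\psi,\\
\D^1\fb&=\db_A\phi+\db_A^*\psi+\varrho\alpha a&&+\ T\psi+\varrho\beta*\bar a,\\
\D^2\fb&=\db a-\varrho\bar\alpha\psi&&+\ N_J*\bar a-\varrho\bar\phi\beta .
\end{aligned}
\end{equation}
Here $T'$ is a real linear bundle map and $*$ denotes real bilinear pairings, all independent of $r$. We call the terms in the last column the \emph{lower terms}, and we write $\D'=(\D^1,\D^2)$. For any real linear operator $P$ between complex vector spaces, $P_\tau$ denotes its complex linear part plus $\tau$ times its antilinear part.

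\subsection{Orbits and ends}\label{sec:ends}

Let $(\lambda,J)$ be a generic $L$-flat pair on $Y$. On $\RR\times Y$ we do not require it to be adapted. Flatness gives the following models at orbits of action less than $L$ \cite[I, \S2.d]{T3}.

At a hyperbolic orbit, the asymptotic operator is a positive multiple of $v\mapsto i\partial_tv+\varepsilon\bar v$ with $\varepsilon>0$. It acts on periodic functions if the orbit is positive, and on antiperiodic functions if it is negative. Its two terms anticommute.

Near the cylinder over an elliptic orbit with rotation angle $\theta\notin\mathbb Q$, the structure $J$ is integrable. There are holomorphic coordinates $w=\sigma+it\in\CC/2\pi i\ZZ$ and $\zeta=e^{\theta\sigma}z$. Here $z$ is a transverse coordinate on $Y$, and translation in $s$ acts by translation in $\sigma$. Far out on an end, a current is a union of \emph{sheets}, counted with multiplicity, which are graphs of multivalued holomorphic functions $\zeta(w)$.

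\begin{lemma}\label{lem:ends}
Consider the sheets at a negative elliptic end of a good current, or of a current of ECH index 1 in $\RR\times Y$. Suppose they do not all coincide. Then each nonzero sheet has multiplicity one and has the form $\zeta=ce^{\nu w}(1+o(1))$ with $c\ne0$. Distinct sheets have distinct leading terms. If $m_\nu$ is the number of sheets that are $O(e^{\nu\sigma})$, then
\begin{equation}\label{eq:partition}
\theta<\nu\le\lceil j\theta\rceil/j\qquad\text{for }1\le j\le m_\nu .
\end{equation}
At a positive end the same holds with $\lfloor j\theta\rfloor/j\le\nu<\theta$.
\end{lemma}

\begin{proof}
This restates the partition conditions \cite{H1,H2}. The negative partition of $m$ begins with the least $a\le m$ minimizing $\lceil a\theta\rceil/a$, and continues with the partition of $m-a$. The multiplicities of the nontrivial ends form an initial segment of it. In $\RR\times Y$, an end of multiplicity $a$ has $\nu=\lceil a\theta\rceil/a$, and the leading terms are nonzero and distinct, by \cite[\S3]{HT1}. In $\overline X_0$ we may take $0<\theta<1/m$, so there is one end, of multiplicity $m\ge2$. Equality in the writhe bound \cite[\S5.1]{H2} forces its winding number to be 1, so $\nu=1/m$.
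\end{proof}

Call a good current \emph{flat} if $N_J$ vanishes along each of its multiply covered components. The deformation operators of these components are then complex linear.

\begin{lemma}\label{lem:sections}
Let $(P,d)$ be a multiply covered component of a flat current, or a cylinder over an elliptic orbit. For $1\le j\le d$, every bounded holomorphic section of $N_P^j$ vanishes.
\end{lemma}

\begin{proof}
On a torus $N_P$ has degree zero, and $N_P^j$ is nontrivial by nondegeneracy. On an end, a bounded section is a holomorphic function of $w$ of size $O(e^{j\theta\sigma})$. On a cylinder it vanishes because $j\theta\notin\ZZ$. On a plane take $0<\theta<1$. Since the index is zero, $N_P$ has relative degree zero, and the section vanishes at the puncture. So it vanishes identically.
\end{proof}

\subsection{Monopoles and instantons}

\begin{theorem}[{Taubes \cite[I, \S4]{T3}; see also \cite[\S2.3, \S3]{HT2}}]\label{thm:Taubes}
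Let $r$ be large.
\begin{itemize}
\item[(a)] There is a bijection $\Theta\mapsto\fc_\Theta$ from admissible orbit sets of action less than $L$ to monopoles of energy less than $2\pi L$. These monopoles are irreducible and nondegenerate, and they span a subcomplex $\widehat{CM}{}^*_L$.
\item[(b)] There is an $\RR$-equivariant bijection from currents of ECH index 1 between such orbit sets to instantons of index 1 between the corresponding monopoles.
\item[(c)] For $L'>L$, the pair $(\lambda,J)$ is joined to an $L'$-flat approximation by a path of $L$-flat pairs. Transporting the generators along the path identifies the $L$-filtered complexes. The resulting direct limits as $L'\to\infty$ are $ECH_*$ and $\widehat{HM}{}^*$.
\end{itemize}
\end{theorem}

Let $\M_\Theta$ be the space of instantons of index $d(\s)$ on $\overline X_0$ which are asymptotic to $\fc_\Theta$ and for which $\alpha^{-1}(0)$ meets the constraints. We also consider it for the compatible almost complex structures $J'$ that equal $J$ outside a fixed compact set.

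Let $U$ be a small neighborhood, of fixed radius, of the support of a current $\cC$. A current is \emph{near} $\cC$ if it lies in $U$ and is homologous to $\cC$ there. An instanton is \emph{near} $\cC$ if $\{|\alpha|\le\frac12\}\subset U$ and the zero cycle of $\alpha$ is homologous to $\cC$ in $U$. We call $\cC$ \emph{isolated} if, for small $U$, no other holomorphic current with the same asymptotics and constraints is near it.

\begin{theorem}[{Gerig \cite[\S4.2, \S4.3]{G2}, after \cite{T1,T3} and \cite[\S7]{HT2}}]\label{thm:Gerig}
\mbox{}
\begin{itemize}
\item[(a)] Let $J_n\to J'$ and $r_n\to\infty$, and take possibly broken elements of $\M_\Theta$ for these data. The monopoles involved have bounded energy. A subsequence converges to a broken $J'$-holomorphic current meeting the constraints. On each level, $\frac i{2\pi}F_A$ converges as a current and $\{|\alpha|\le\frac12\}$ converges in the Hausdorff sense. The energies converge to $2\pi$ times the actions.
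\item[(b)] If $\cC$ is an isolated flat $J'$-holomorphic current and $r$ is large, then exactly one element of $\M_\Theta$ is near $\cC$.
\end{itemize}
\end{theorem}

In \cite{G2} these results are formulated for all of $\mM_\Theta$ at once. The gluing and surjectivity proofs there treat one current at a time and use only that it is good, and we need them in this local form. In (b), the spaces $\mathcal Z_0$ of \cite{G2} attached to special curves are single regular points, by Lemma~\ref{lem:sections} when $d_k>1$. So the Kuranishi chart of $\cC$ is a point. Likewise, adaptedness is the only property of the Reeb flow used in the results quoted from \cite{G1,G2}.

We also need the shape of these solutions. Fix a sequence $r_n\to\infty$; we usually omit $n$. A sequence of sections $u$ is \emph{tame} if $\varrho^{-k}\nabla^ku$ is bounded on $W$, uniformly in $n$, for each $k\ge0$. A tame sequence is \emph{negligible at} a sequence of points $(x_n)$ if, for each $R$, it tends to zero uniformly on the balls $B(x_n,R/\varrho)$. The same is then true of each $\varrho^{-k}\nabla^ku$.

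\begin{theorem}[{\cite[II, \S3, \S5--7; IV, \S3--4, Lemma 6.2]{T3}, \cite[\S4.2--4.3]{G2}}]\label{thm:shape}
Consider the instantons attached to a current $\cC$ by Theorem~\ref{thm:Taubes}(b) or Theorem~\ref{thm:Gerig}(b), or the constant instantons $\fc_\Theta$ with $\cC=\RR\times\Theta$.

Then $\alpha$, $\beta$ and $\varrho^{-2}F_A$ are tame, and $\{|\alpha|\le\frac12\}$ lies within $O(1/\varrho)$ of $\cC$. After dilating by $\varrho$ about any points $x_n$, a subsequence converges in $C^\infty_{\rm loc}(\CC^2)$, modulo gauge, to a configuration with $\beta=0$. The limit is pulled back from a vortex on the plane normal to the limiting direction of the sheets. Its vortex number is the number of sheets that stay within $O(1/\varrho)$ of $x_n$.
\end{theorem}

We call such limits \emph{blow-up limits}.

\subsection{Weights of tori}

The holomorphic currents in a tubular neighborhood of a special torus consist of disjoint embedded tori. This follows from adjunction, since the neighborhood is aspherical and has zero intersection form. We use only the following facts about their weights. The weight of a union is the product of the weights, and a torus of multiplicity one is weighted by its sign.

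\begin{theorem}[{Taubes \cite[\S3, \S5]{T2}}]\label{thm:tori}
Fix a bound on the homology classes considered.
\begin{itemize}
\item[(a)] A nondegenerate torus with multiplicity is isolated. For nearby almost complex structures, the only current near it is its deformation, which has the same weight. The weight is $1$ if the deformation operator is complex linear.
\item[(b)] Over a generic path $J_t$, the embedded tori form a 1-manifold. Locally its fibers are finite, and its points are nondegenerate except at isolated values of $t$. The total weight of the currents near a given $J_{t_0}$-holomorphic current is the same for $t$ slightly less than $t_0$ as for $t$ slightly greater.
\end{itemize}
\end{theorem}

\section{Orientations}\label{sec:orient}

Determinant lines are graded by the parity of the index, and tensor products follow the Koszul rule. Isomorphisms of lines are taken up to positive factors, and we identify a line with the infinite cyclic group generated by its orientations. Operators act from $L^6_1$ to $L^6$, so that evaluation at a point is continuous. We use the standard linear gluing isomorphisms. They are continuous, associative and compatible with complex orientations \cite[\S20]{KM2}, \cite[\S9]{HT1}.

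\subsection{Homology orientations}

Let $W$ be an oriented Riemannian 4-manifold with cylindrical ends, carrying a translation-invariant orthogonal almost complex structure on the ends. Put $\delta=d^*+d^+$. Consider the Fredholm operators which differ from $\delta$ by terms of order zero, and whose limits on the ends are translation-invariant and complex linear. Those with given limits form a convex set. The limits can be changed by gluing on a complex linear operator over a cylinder, and such an operator has its complex orientation. So all these operators have canonically isomorphic determinant lines. Call the common line $\LL(W)$. It is a cylindrical version of the homology orientations of \cite{KM1}.

The following properties are immediate. The line $\LL$ is multiplicative under gluing and disjoint union, and it varies continuously with the data. It is unchanged if a complex Dirac operator is added to $\delta$ as a direct summand. An extension of the almost complex structure over $W$ trivializes it. For closed $W$, its orientations are the homology orientations. In particular, $\omega$ gives an isomorphism $\LL(X)\cong\LL(\overline\nN)$, where $\overline\nN$ is the completion of $\nN$.

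\begin{prop}\label{prop:line}
There are canonical isomorphisms of graded lines
\[
\LL(X)\cong\LL(\overline\nN)\cong\det H^0(Z;L_Z).
\]
\end{prop}

\begin{proof}
Regard $\overline\nN$ as the normal bundle of $Z$. Give it a metric which is locally the product of $dt^2$ with a rotationally symmetric fiber metric that is cylindrical at infinity. A vertical vector field $\Phi$ defines an almost complex structure away from its zeros, by $J\partial_t=\Phi/|\Phi|$.

First let $\Phi$ be radial. The ends are then K\"ahler, so $\delta$ is complex linear there. We may compute $\LL$ from $\delta$ acting on sections with a small exponential decay rate. An element of the kernel is a harmonic 1-form with no period. So it is the differential of a bounded harmonic function, and it vanishes. An element of the cokernel consists of a locally constant function and a bounded closed self-dual form. On each end this form tends to a multiple of the K\"ahler form, and the multiple is zero because the fiber sphere bounds. The form is thus exact and decaying, and it vanishes by Stokes' theorem. Hence the radial structure has line $(\det H^0(Z;\RR))^{-1}$.

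Now take $\Phi(x,z)=(x,|z|^2z-z)$ on $L_Z^\perp\oplus L_Z$. It vanishes on $Z$ and on the unit sphere bundle $\widetilde Z$ of $L_Z$. It points outward at infinity and on small spheres around $\widetilde Z$. Its linear part along $Z$ is $(x,-z)$, and a straight line of invertible linear maps joins this to the linear part of $\omega(\partial_t,\cdot)$. Multiplicativity gives
\[
(\det H^0(Z;\RR))^{-1}\cong\LL(\overline\nN)\otimes(\det H^0(\widetilde Z;\RR))^{-1}.
\]
Finally, $H^0(\widetilde Z;\RR)=H^0(Z;\RR)\oplus H^0(Z;L_Z)$. All auxiliary choices lie in contractible sets.
\end{proof}

Comparing parities recovers Gompf's theorem that the number of untwisted circles is congruent to $1-b^1+b^2_+$ modulo 2 \cite[Theorem 1.8]{P}.

\subsection{Curves}

Let $H$ be the set of embedded positive hyperbolic orbits of action less than $L$, and put $o(\Theta)=\det\RR^{H\cap\Theta}$. Let $\cC$ be a current as in Lemma~\ref{lem:ends}, or $\RR\times\Theta$. Write $\Theta_\pm$ for its limits, so that $\Theta_+=\varnothing$ on $\overline X_0$. Let $C$ be the union of its components of multiplicity one, and let $D$ be the deformation operator of $C$.

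By Section~\ref{sec:ends}, the asymptotic operators of $D_\tau$ are invertible for $0\le\tau\le1$, with one exception. At an orbit $h\in H$, the operator acts on the constants $\CC$ by $\tau R$, where $R$ is a positive multiple of conjugation, and this vanishes at $\tau=0$. We repair it with one extra real variable. The matrices $S_1=R\oplus1$ and $S_0=1_\CC\oplus(-1)$ on $\CC\oplus\RR$ have the same signature. For each $h$, fix a path $S_\tau$ of invertible symmetric matrices between them.

On an end of $C$ at $h$, write $D$ as $\partial_s$ plus an operator on the circles. Let $\Pi v(s)\in\CC$ be the average of $v$ over the circle at height $s$. Let $\chi_0(s)$ be a cutoff function supported on this end and equal to 1 far out. For $y:\RR\to\RR^H$ set
\[
B_\tau(v,y)=\sum_{\text{ends at }h\in H}\chi_0\,\bigl(S_\tau-(\tau R\oplus1)\bigr)(\Pi v,y_h),
\qquad
\widetilde D_\tau=\bigl(D_\tau\oplus(\partial_s+1)\bigr)+B_\tau .
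\]
The asymptotic operators of $\widetilde D_\tau$ are invertible and self-adjoint for all $\tau\in[0,1]$, and $\widetilde D_1=D\oplus(\partial_s+1)$. The operator $\widetilde D_0$ is the direct sum of a complex linear operator and a diagonal operator on $y$. The coefficient of $y_h$ in the latter tends to $-1$ as $s\to\pm\infty$ if $h\in\Theta_\pm$, and to $+1$ otherwise. We obtain
\begin{equation}\label{eq:orC}
\det D\cong o(\Theta_-)\otimes o(\Theta_+)^{-1}.
\end{equation}

This recipe applies to any Cauchy--Riemann operator with such ends. It respects gluing and disjoint union, and it gives the complex orientation to complex linear operators with only elliptic ends. The coherent orientations of \cite{BM} and \cite[\S9]{HT1}, which are used in \cite{G1}, have the same properties. To compare the two, close the elliptic ends with complex linear caps, and the hyperbolic ends with caps chosen once for each orbit. Both systems give the complex orientation on the closed surface. So they agree after the signs of the generators $\Theta$ are suitably chosen, and we use \eqref{eq:orC} from now on.

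\subsection{Instantons}

Consider the instantons of Theorem~\ref{thm:shape}. We carry $B_\tau$ over to them by two complex linear maps. Let $\chi$ be a fixed function of $|\alpha|^2$ which is 1 for $|\alpha|\le\frac14$ and 0 for $|\alpha|\ge\frac12$. Define the $(0,1)$-form
\begin{equation}\label{eq:Xi}
\Xi(\fb)=\varrho\chi a-\frac\phi\alpha\,\db\chi .
\end{equation}
For $x\in C$, let $\Delta_x$ be a small normal disk, with tautological coordinate $\zeta\in N_C|_x$, and put
\[
\sM\fb(x)=\frac\varrho{2\pi i}\int_{\Delta_x}\Xi(\fb)\wedge d\zeta .
\]
For large $r$, this is defined on any given compact part of $C$ and on the hyperbolic ends. In the other direction, for $\xi\in\Lambda^{0,1}$ and $u\in T^{1,0}W$ put
\[
\sE(\xi\otimes u)=\bigl(0,\ \varrho^{-1}\xi\,\nabla_u\alpha,\ \varrho^{-2}\xi\wedge(\iota_uF_A)^{0,1}\bigr).
\]
We apply $\sE$ to a section of $\Lambda^{0,1}C\otimes N_C$ after extending it along the normal disks, by parallel transport and a fixed cutoff. Both maps preserve tameness. Let both act as the identity on $y$, and define
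\[
\widetilde\D_\tau=\bigl(\D_\tau\oplus(\partial_s+1)\bigr)+\sE B_\tau\sM .
\]
On the ends this tends to translation-invariant operators $\widetilde\D_{\Theta_\pm,\tau}$, which depend only on the monopoles. Corollary~\ref{cor:invertible} shows that they are invertible for large $r$. At $\tau=0$ they split as before.

Now take any configuration on $W=\overline X_0$, $\RR\times Y$ or $\overline\nN$ which is asymptotic to monopoles $\fc_{\Theta_\pm}$. Deform $\D\oplus(\partial_s+1)$ by terms of order zero, with limits $\widetilde\D_{\Theta_\pm,\tau}$, to an operator that splits at $\tau=0$. Such deformations form a convex set, so we get a canonical isomorphism
\begin{equation}\label{eq:orSW}
\det\D\cong\LL(W)\otimes o(\Theta_-)\otimes o(\Theta_+)^{-1}.
\end{equation}
In the first two cases $J$ trivializes $\LL(W)$. The isomorphisms \eqref{eq:orSW} are continuous, and they respect gluing because the deformations can be glued. On the closed manifold $X$, the same recipe gives the usual orientation defined by a homology orientation.

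The sign $q(\fd)$ of a transverse point $\fd\in\M_\Theta$ is the sign of the evaluation of $\phi$,
\[
\ker\D\to\bigoplus_iE_{z_i}\oplus\bigoplus_iE_{w_i}/\nabla\alpha(T\eta_i),
\]
where $w_i$ is now the zero of $\alpha$ on $\eta_i$. The target is oriented by the same rule as $V$.

\section{Equating the signed ECH and HM counts}\label{sec:equate}

\begin{theorem}\label{thm:counts}
Use the orientations \eqref{eq:orC} and \eqref{eq:orSW}, and let $r$ be large.
\begin{itemize}
\item[(a)] For any generic $L$-flat pair, $\Theta\mapsto\fc_\Theta$ is an isomorphism $ECC^L_*\to\widehat{CM}{}^{-*}_L$ of complexes over $\ZZ$.
\item[(b)] For each admissible $\Theta$ of action less than $L$,
\[
\sum_{\cC\in\mM_\Theta}q(\cC)=\sum_{\fd\in\M_\Theta}q(\fd)\in\ZZ .
\]
\end{itemize}
\end{theorem}

Sections~\ref{sec:est} and~\ref{sec:limits} show that solutions for $\widetilde\D_\tau$ converge to solutions for $\widetilde D_\tau$, with nothing lost on the ends. Section~\ref{sec:signs} deduces the equality of signs for flat currents. These three sections concern the instantons of Theorem~\ref{thm:shape}. Section~\ref{sec:covers} reduces the general case to the flat one by deforming $J$.

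\subsection{Estimates}\label{sec:est}

Let $\Box=\db_A\db_A^*+\varrho^2|\alpha|^2$, acting on $\Omega^{0,2}(E)$.

\begin{lemma}\label{lem:box}
Let $u$ be a sequence of bounded sections such that $\varrho^{-2}\Box u$ is tame. Then $u$ is tame, and it is negligible wherever $\varrho^{-2}\Box u$ is. Consequently $\varrho\beta$, $\db_A\alpha$ and $\varrho^{-1}F_A^{0,2}$ are tame, and they are negligible wherever $N_J$ is.
\end{lemma}

\begin{proof}
By the Weitzenb\"ock formula and \eqref{eq:SW},
\[
\Box=\tfrac12\nabla^*\nabla+\tfrac12\varrho^2(1+|\alpha|^2+|\beta|^2)
\]
up to a first order operator with coefficients independent of $r$. So $d^*d|u|^2+\varrho^2|u|^2\le4|u||\Box u|$ for large $r$. Since $W$ has bounded geometry, the maximum principle gives $\sup|u|\le4\varrho^{-2}\sup|\Box u|$. Interior estimates on balls of radius $1/\varrho$ give tameness. The same inequality, applied to blow-up limits, gives negligibility.

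Applying $\db_A$ to the Dirac equation gives $\Box\beta=N_J*\nabla\alpha-\db_A(T\beta)-\mu'\alpha$. Hence $\varrho\beta$ is tame. Then $\beta$ is negligible everywhere, so $\varrho\beta$ is negligible wherever $N_J$ is. The other claims follow from \eqref{eq:SW}.
\end{proof}

In particular, the lower terms in \eqref{eq:lin} have tame coefficients. They include the whole antilinear part of $\D$.

\begin{lemma}\label{lem:Xi}
Suppose $\fb$ and $\D'_\tau\fb$ are tame. Then $\varrho^{-1}\db\,\Xi(\fb)$ is tame. It is negligible at $(x_n)$ if $\D'_\tau\fb$ is negligible there and at least one of $\fb$ and $N_J$ is negligible there.
\end{lemma}

\begin{proof}
Put $f_1=\db_A\phi+\db_A^*\psi+\varrho\alpha a$ and $f_2=\db a-\varrho\bar\alpha\psi$. These differ from $\D'_\tau\fb$ by lower terms, so they are tame. Direct computation gives
\begin{align}
\Box\psi&=\db_Af_1-\varrho\alpha f_2-F_A^{0,2}\phi+N_J*\nabla\phi-\varrho\,\db_A\alpha\wedge a,\label{eq:psi}\\
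\db\,\Xi&=\varrho\chi(f_2+\varrho\bar\alpha\psi)+\frac{\db\chi}\alpha\wedge\Bigl(f_1-\db_A^*\psi-\frac\phi\alpha\db_A\alpha\Bigr)+\frac\phi\alpha\,N_J*d\chi .\label{eq:dXi}
\end{align}
By \eqref{eq:psi} and Lemma~\ref{lem:box}, $\varrho\psi$ is tame. Then \eqref{eq:dXi} proves the first claim. Also $\psi$ is negligible everywhere. So under the further hypotheses the lower terms of $\D'_\tau\fb$ are negligible at $(x_n)$, and hence so are $f_1$ and $f_2$. Now \eqref{eq:psi} shows that $\varrho\psi$ is negligible there, and \eqref{eq:dXi} proves the second claim.
\end{proof}

If $\fb$ and $\D_\tau\fb$ are tame, then the blow-up limits of $\fb$ solve the \emph{model equation} on $\CC^2$. This is $\D\fb=0$ with $\varrho=1$ and no lower terms. Use unitary coordinates $(w,z)$ in which the vortex depends only on $z$, and let $k\ge0$ be its vortex number.

\begin{lemma}\label{lem:Liouville}
A bounded solution of the model equation is pulled back from the $z$-plane. It vanishes if $\int_\CC z^{j-1}\,\Xi(\fb)\wedge dz=0$ for $1\le j\le k$.
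\end{lemma}

\begin{proof}
We first note that a bounded solution of $\db^*\db u+|\alpha|^2u=0$ vanishes. After passing to a limit of translates, we may assume that $|u|$ attains its supremum. The strong maximum principle then makes $|u|$ constant with $\alpha u=0$, and no limit of translates of $|\alpha|$ is identically zero.

Equation \eqref{eq:psi} now reads $\Box\psi=0$, so $\psi=0$. Write $a=a_1d\bar w+a_2d\bar z$. Differentiate $\db^*a=\bar\alpha\phi$ with respect to $\bar w$, and use $\db a=0$ and $\db_A\phi=-\alpha a$. This gives $\db^*\db a_1+|\alpha|^2a_1=0$, so $a_1=0$. Then $a_2$ and $\phi$ are bounded and holomorphic in $w$, hence independent of $w$.

On the $z$-plane, $u=\phi/\alpha$ satisfies $\db u=-a$ away from the zeros of $\alpha$. So $u$ is the sum of a smooth function and a rational function $g$ which vanishes at infinity and has at most $k$ poles, counted with multiplicity. Away from the zeros, $\Xi=-\db(\chi u)$. By Stokes' theorem, the $j$th integral is $2\pi i$ times the coefficient of $z^{-j}$ in the expansion of $g$ at infinity. If the first $k$ coefficients vanish, then $g=0$. In that case $u$ is a bounded smooth solution of $\db^*\db u+|\alpha|^2u=0$, so $\fb=0$.
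\end{proof}

These integrals are linearized versions of Taubes' coordinates on the vortex moduli space. To follow them along a sheet, choose local coordinates $(w,\zeta)$ in which the sheet is $\zeta=0$ and $\db w,\db\zeta=O(|\zeta|)$. Define the \emph{moments}
\[
m_j(\fb)(w)=\frac1{2\pi i}\int_{\{w\}\times\Delta}(\varrho\zeta)^{j-1}\,\Xi(\fb)\wedge d(\varrho\zeta),
\]
where the disk $\Delta$ contains exactly that part of the support of $\Xi$ which lies within $O(1/\varrho)$ of the sheet. That part has area $O(\varrho^{-2})$. By Stokes' theorem, $\partial_{\bar w}m_j$ is a constant multiple of the fiber integral of $\varrho(\varrho\zeta)^{j-1}d\Xi\wedge d\zeta\wedge dw$. Therefore
\begin{equation}\label{eq:moment}
|\partial_{\bar w}m_j|\le c\,\sup\Bigl(\varrho^{-1}|\db\,\Xi|+\varrho\,(|\db w|+|\db\zeta|)\cdot\varrho^{-2}|\nabla\Xi|\Bigr),
\end{equation}
with the supremum over the same part of the fiber.

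If $N_J$ vanishes along the sheet, we can arrange $\db w,\db\zeta=O(|\zeta|^2)$. Indeed, for $g=w$ or $g=\zeta$ write
\[
\db g=(c_1\zeta+c_2\bar\zeta)\,d\bar w+(c_3\zeta+c_4\bar\zeta)\,d\bar\zeta+O(|\zeta|^2).
\]
Subtracting $c_3\zeta\bar\zeta+\frac12c_4\bar\zeta^2$ from $g$ removes $c_3$ and $c_4$. Then $c_2=0$, because $\db^2g=0$ along the sheet. A substitution $\zeta\mapsto e^{g_1(w)}\zeta$, $w\mapsto w+g_2(w)\zeta$ removes $c_1$. In such coordinates, Lemma~\ref{lem:Xi} and \eqref{eq:moment} give the following.
\begin{equation}\label{eq:holo}
\text{If $\fb,\D'_\tau\fb$ are tame, $N_J=0$ on the sheet, and $\D'_\tau\fb=0$ near it, then }\partial_{\bar w}m_j\to0 .
\end{equation}

\subsection{Limits of solutions}\label{sec:limits}

We get test sections by differentiating the instanton. Choose a local unitary frame $e_1,e_2$, and use it to regard $\beta$ as a section of $E$. For a real vector field $u$ supported in the domain of the frame, put
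\[
\ft(u)=\bigl(\varrho^{-2}(\iota_uF_A)^{0,1},\ \varrho^{-1}\nabla_u\alpha,\ \varrho^{-1}\nabla_u\beta\bigr).
\]
This is tame. At a point of $C$, its blow-up limit is $dz(u)\cdot(\frac12(1-|\alpha|^2)d\bar z,\nabla_z\alpha,0)$, which solves the model equation. The function $\nabla_z\alpha/\alpha$ has residue 1. So $\sM\ft(u)$ tends to the normal part $u^\perp$ of $u$.

Write the first two equations of \eqref{eq:SW} in the frame and differentiate along $u$, using
\begin{align*}
\nabla_u\nabla_e&=\nabla_e\nabla_u+F_A(u,e)+\nabla_{[u,e]},\\
u\bigl(F_A(e,e')\bigr)&=(d\iota_uF_A)(e,e')+F_A([u,e],e')+F_A(e,[u,e']).
\end{align*}
This expresses $\D'\ft(u)$ as a sum of products of the $[u,e_j]$ with tame sections, plus terms that are negligible everywhere. So $\D'\ft(u)$ is tame.

Say that $u$ is \emph{stationary at $x$} if $[u,e_1]$ and $[u,e_2]$ vanish at $x$. This only prescribes the first derivative of $u$ at $x$, so $u(x)$ can be arbitrary. For such $u$, the sequence $\D'\ft(u)$ is negligible at every sequence $x_n\to x$. If $x\in C$, then also $Du^\perp(x)=0$, because $Du^\perp$ is a component of $\mathcal L_uJ$.

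\begin{prop}\label{prop:limit}
Let $\tau_n\to\tau$, and let $f_n\to f$ in a finite-dimensional space of smooth compactly supported sections. Let $(\fb_n,y_n)$ be uniformly bounded solutions of $\widetilde\D_{\tau_n}(\fb_n,y_n)=\sE f_n$. After passing to a subsequence, there is a bounded solution of $\widetilde D_\tau(v,y)=f$ with the following properties.
\begin{itemize}
\item[(a)] $\sM\fb_n\to v$ and $y_n\to y$ locally uniformly. If $x_n\to x\in C$ and $u^\perp(x)=v(x)$, then $\fb_n-\ft(u)$ is negligible at $(x_n)$.
\item[(b)] If $(v,y)=0$, then $\fb_n$ and $y_n$ tend to zero uniformly.
\end{itemize}
The same holds for the translation-invariant operators $\widetilde\D_{\Theta,\tau}$ and their counterparts on $\RR\times\Theta$.
\end{prop}

\begin{proof}
\emph{Step 1: convergence.} The first component of the equation is $\D_{\tau_n}\fb=\sE\varphi_n$, where $\varphi_n$ is the first component of $f_n-B_{\tau_n}(\sM\fb,y_n)$. The maps $\sE$, $B_\tau$ and $\sM$ are uniformly bounded in H\"older norms at scale $1/\varrho$. By elliptic bootstrapping, $\fb$ and $\D_{\tau}\fb$ are tame. Also $y_n'$ is bounded.

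By Lemma~\ref{lem:Xi} and \eqref{eq:moment}, the moments and their $\bar w$-derivatives are locally bounded. So a subsequence of the moments, and of the $y_n$, converges locally uniformly. On $C$ the limit of $m_1$ defines a bounded continuous section $v$ of $N_C$. Lemma~\ref{lem:Liouville} with $k=1$ now gives (a). It follows that $\varphi_n$ converges locally uniformly to the first component $\varphi$ of $f-B_\tau(v,y)$, and that $y$ satisfies its equation.

\emph{Step 2: the limit equation.} We show that $D_\tau v=\varphi$. Fix $x\in C$. Choose $u$ and $u'$ stationary at $x$, with $u(x)=v(x)$ and $u'(x)=Jv(x)$. Choose a real function $g$ and a vector field $u''$ with $g(x)=0$ and $(\db g\otimes u'')(x)=\varphi(x)$. Set
\[
\fu=\tfrac{1+\tau}2\,\ft(u)-\tfrac{1-\tau}2\,i\,\ft(u')+g\,\ft(u''),\qquad
v_0=\tfrac{1+\tau}2\,u^\perp-\tfrac{1-\tau}2\,i\,u'^\perp+g\,u''^\perp .
\]
Write $\approx$ for equality up to terms negligible at every sequence $x_n\to x$. Let $\mathfrak R$ be the antilinear part of $\D'$. We have $\D'\ft(u)\approx0$, $\D'\ft(u')\approx0$ and $-i\ft(u')\approx\ft(u)$. Hence
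\[
\D'_\tau\ft(u)\approx(\tau-1)\,\mathfrak R\ft(u),\qquad
\D'_\tau\bigl(-i\ft(u')\bigr)\approx(\tau+1)\,\mathfrak R\ft(u).
\]
These contributions cancel in $\D'_\tau\fu$, and the Leibniz rule gives $\D'_\tau\fu\approx\sE\varphi_n$. The same computation on $C$ gives $D_\tau v_0(x)=\varphi(x)$. Also $v_0(x)=v(x)$.

Thus $\fb-\fu\approx0$ and $\D'_\tau(\fb-\fu)\approx0$. By Lemma~\ref{lem:Xi} and \eqref{eq:moment}, $\partial_{\bar w}m_1(\fb-\fu)$ tends to zero along every sequence of points converging to $x$. Since $m_1(\fb-\fu)\to v-v_0$, the essential supremum of $|\partial_{\bar w}(v-v_0)|$ on a ball about $x$ tends to zero with the radius. So the locally bounded section $D_\tau v-\varphi$ has essential limit zero at $x$. As $x$ was arbitrary, it vanishes.

\emph{Step 3: compact sets and hyperbolic ends.} Assume $(v,y)=0$. Given any points $x_n$, we show that $\fb$ is negligible at a subsequence. By Lemma~\ref{lem:Liouville}, it suffices to show that the moments there tend to zero. There is nothing to show if $\varrho\operatorname{dist}(x_n,\cC)\to\infty$.

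Suppose that $x_n$ stays in a compact set. Near $C$ we use $v=0$. On a multiply covered component $(P,d)$, the moments converge to bounded holomorphic sections of $N_P^j$, by \eqref{eq:holo}. These vanish for $j\le d$ by Lemma~\ref{lem:sections}.

Next let $|s_n|\to\infty$, and translate by $-s_n$. The hyperbolic ends converge smoothly to orbit cylinders. Steps 1 and 2 apply to the translates, in coordinates that converge smoothly. The limit is a bounded solution of a translation-invariant equation whose asymptotic operator is invertible and self-adjoint. So it is zero. This treats points on hyperbolic ends, and it shows that $y_n\to0$ uniformly.

\emph{Step 4: elliptic ends.} Suppose $x_n$ goes out on a negative elliptic end; positive ends are symmetric. If all sheets there equal $\zeta_0(w)$, replace $\zeta$ by $\zeta-\zeta_0(w)$. Put $\sigma_n=\sigma(x_n)$, and use the holomorphic coordinates
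\[
w'=\sigma'+it=w-\sigma_n,\qquad \zeta'=\varrho e^{-\theta\sigma_n}\zeta .
\]
In the coordinate $\zeta'$, the support of $\Xi$ lies within $ce^{\theta\sigma'}$ of the sheets. A sheet with exponent $\nu$ is a nonzero constant times $\ell_ne^{\nu w'}(1+o(1))$, where $\ell_n=\varrho e^{(\nu-\theta)\sigma_n}$. Pass to a subsequence so that each $\ell_n$ converges in $[0,\infty]$.

By Lemma~\ref{lem:ends}, a sheet with $\ell_n\to\infty$ moves infinitely far from all the others, over compact sets of $w'$. By \eqref{eq:holo}, the integral of $\Xi\wedge d\zeta'$ across it converges to a holomorphic function on a finite cover of $\CC/2\pi i\ZZ$. This function is bounded by $ce^{\theta\sigma'}$, so it vanishes because $\theta$ is irrational.

The remaining sheets form one cluster. Let $\nu$ be the least exponent among them, so that there are $m_\nu$ of them. By \eqref{eq:holo}, the integral of $\zeta'^{\,j-1}\Xi\wedge d\zeta'$ across the cluster converges to a holomorphic function on $\CC/2\pi i\ZZ$, bounded by
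\[
c\,e^{\theta\sigma'}\bigl(e^{\theta\sigma'}+e^{\nu\sigma'}\bigr)^{j-1}.
\]
Its Laurent series can contain $e^{lw'}$ only if $j\theta\le l\le\theta+(j-1)\nu$. For $j\le m_\nu$, \eqref{eq:partition} gives
\[
\theta+(j-1)\nu<j\nu\le\lceil j\theta\rceil,
\]
so there is no such integer $l$. If the cluster contains only the zero sheet, the bound is $ce^{j\theta\sigma'}$, with the same conclusion. Thus all the moments tend to zero.
\end{proof}

\begin{cor}\label{cor:invertible}
For large $r$, the operator $\widetilde\D_{\Theta,\tau}$ is invertible for all $\tau\in[0,1]$.
\end{cor}

\begin{proof}
Its counterpart on $\RR\times\Theta$ has no nonzero bounded solutions. By Proposition~\ref{prop:limit}(b), neither does $\widetilde\D_{\Theta,\tau}$ for large $r$. It has the form $\partial_s+\mathfrak L$, where $\mathfrak L$ is a bounded perturbation of a self-adjoint operator with compact resolvent. Thus $\mathfrak L$ has no imaginary spectrum, and the Fourier transform in $s$ inverts $\partial_s+\mathfrak L$.
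\end{proof}

These proofs allow the pair $(\lambda,J)$ to vary in a convergent sequence. So the corollary holds uniformly along the paths in Theorem~\ref{thm:Taubes}(c), and \eqref{eq:orSW} is continuous along them.

\subsection{Comparison of signs}\label{sec:signs}

\begin{prop}\label{prop:sign}
For large $r$, the instanton attached to an isolated flat current $\cC$ is a transverse point of $\M_\Theta$ with sign $q(\cC)$. The instanton attached to a current of ECH index 1 in $\RR\times Y$ is transverse and has the sign of that current.
\end{prop}

\begin{proof}
Choose a finite-dimensional space $F$ of smooth compactly supported sections which surjects onto the cokernel of every $\widetilde D_\tau$. Take it to be the sum of a complex space of sections over $C$ and a real space of functions $\RR\to\RR^H$. Put
\[
K_\tau=\{(v,y,f):\widetilde D_\tau(v,y)=f\in F\},\qquad
\mathfrak K_\tau=\{(\fb,y,f):f\in F,\ \widetilde\D_\tau(\fb,y)=\sE f\}.
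\]
The $K_\tau$ form a vector bundle over $[0,1]$. A bounded solution of $\widetilde D_\tau(v,y)=f$ decays exponentially, so it belongs to $K_\tau$. By Corollary~\ref{cor:invertible}, the $\widetilde\D_\tau$ are Fredholm. Since $\D$ and $D$ have the same index, $\dim\mathfrak K_\tau\ge\dim K_\tau$. Equality holds exactly when $\sE F$ surjects onto the cokernel of $\widetilde\D_\tau$.

Choose finitely many points $x_j\in C$ such that $G(v,y,f)=((v(x_j))_j,y(0),f)$ is injective on every $K_\tau$. Define $\pi_\tau:\mathfrak K_\tau\to K_\tau$ by applying $\sM$, then $G$, and then projecting orthogonally onto $G(K_\tau)\cong K_\tau$.

By Proposition~\ref{prop:limit}, any sequence in $\mathfrak K_{\tau_n}$ of supremum norm one, with $r_n\to\infty$, has a subsequence with a nonzero limit in $K_\tau$. Its image under $\pi_{\tau_n}$ has the same limit. So for large $r$ every $\pi_\tau$ is injective, and therefore bijective. The $\mathfrak K_\tau$ thus form a vector bundle, and $\pi$ identifies the determinant lines of $\widetilde\D_\tau$ and $\widetilde D_\tau$ continuously in $\tau$. At $\tau=0$, it is the sum of a complex linear map and the identity on the $y$-summand. Hence $\pi_1$ carries the orientation \eqref{eq:orSW} to \eqref{eq:orC}.

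Let $x_n\to x\in C$ be zeros of $\alpha$. Then $\varrho^{-1}\nabla\alpha(x_n)$ converges, up to gauge, to a complex linear isomorphism from $N_C|_x$ to the fiber of $E$. By Proposition~\ref{prop:limit}(a), it identifies the limit of $\phi(x_n)$ with $v(x)$. So the evaluation map $\mathfrak K_1\to V\oplus F$, composed with $\pi_1^{-1}$, converges to the evaluation map $K_1\to V\oplus F$. The latter is an isomorphism by \eqref{eq:ev}. This proves transversality and $q(\fd)=\epsilon(C)$. For a flat current, $q(\cC)=\epsilon(C)$ by Theorem~\ref{thm:tori}(a).

In $\RR\times Y$, choose $x\in C$ where $\partial_s$ is not tangent to $C$. Let $V$ be a real quotient line of $N_C|_x$, oriented by $\partial_s^\perp$. The same argument applies. The element of $\ker\D$ given by the $s$-derivative of the instanton has $\phi=\nabla_s\alpha$ at the zeros of $\alpha$. So it evaluates positively in $V$, as does $\partial_s^\perp\in\ker D$.
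\end{proof}

Together with Theorem~\ref{thm:Taubes}, this proves Theorem~\ref{thm:counts}(a).

\subsection{Multiply covered planes and tori}\label{sec:covers}

\begin{lemma}\label{lem:local}
Let $\cC$ be an isolated $J'$-holomorphic current. For $J''$ close to $J'$ and $r$ large, the instantons near $\cC$ form a compact open subset of $\M_\Theta$. Its signed count $n(\cC,J')$, taken after a small generic perturbation, is independent of $J''$. If only finitely many $J''$-holomorphic currents $\cC''$ with the same asymptotics and constraints are near $\cC$, then for large $r$
\[
n(\cC,J')=\sum_{\cC''}n(\cC'',J'').
\]
\end{lemma}

\begin{proof}
Take $J_n\to J'$ and $r_n\to\infty$. For each $n$, take a possibly broken limit of instantons near $\cC$, and apply Theorem~\ref{thm:Gerig}(a). Each orbit set in the limit has bounded action, lies close to $\Theta$, and is homologous to $\Theta$ there. So it equals $\Theta$. The symplectization levels are therefore trivial, and the remaining level is $\cC$.

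Hence, for large $n$, the set $\{|\alpha|\le\frac12\}$ stays away from $\partial U$, and all the monopoles involved equal $\fc_\Theta$. The spin-c structure on $Y$ is torsion, so there is no nonconstant trajectory from $\fc_\Theta$ to itself, and no breaking occurs. This gives compactness and openness, uniformly over paths of $J''$ near $J'$. The count is then invariant by cobordism. The sum formula is another application of Theorem~\ref{thm:Gerig}(a).
\end{proof}

All equalities involving $n(\cdot,\cdot)$ below are asserted for sufficiently large $r$.

\begin{lemma}\label{lem:Nijenhuis}
Let $P$ be a special $J'$-holomorphic curve. There is a path of compatible almost complex structures from $J'$ to one whose Nijenhuis tensor vanishes along $P$. The path is constant on $T\overline X_0|_P$ and outside a compact subset of a given neighborhood of $P$. It does not change the complex linear part of the deformation operator $D_P$.
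\end{lemma}

\begin{proof}
Compatible structures near $J'$ are parametrized by sections $S$ of $\operatorname{Sym}^2\Lambda^{0,1}\subset\Lambda^{0,1}\otimes T^{1,0}$. Suppose $S$ vanishes on $P$. Up to nonzero constants, the Nijenhuis tensor along $P$ then changes by $\db S$, and $D_Pv$ changes by the normal part of $(\nabla_vS)|_{TP}$. Take $S=\bar\zeta S'$, where $\zeta$ is the tautological normal coordinate, and cut it off near $P$. The change in $D_P$ is antilinear, and $\db S=d\bar\zeta\wedge S'$ along $P$. The map $S'\mapsto d\bar\zeta\wedge S'$ is onto $\Lambda^{0,2}\otimes T^{1,0}$, so we can cancel the Nijenhuis tensor. On a plane, this tensor already vanishes far out on the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counts}(b)]
For large $r$, every element of $\M_\Theta$ is near a unique element of $\mM_\Theta$ \cite[Lemma 4.11]{G2}. So it suffices to prove $n(\cC_0,J)=q(\cC_0)$ for each $\cC_0\in\mM_\Theta$.

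Fix small disjoint tubular neighborhoods of the special curves of $\cC_0$. Consider all pairs $(\cC,J')$ which agree with $(\cC_0,J)$ outside them, where $\cC$ is good and is homologous to $\cC_0$ within each of them. We show that every such $\cC$ is isolated and has $n(\cC,J')=q(\cC)$.

\emph{Step 1: isolation.} The non-special part is isolated because $\mM_\Theta$ is finite, and the tori are isolated by Theorem~\ref{thm:tori}(a). Let $P$ be a special plane with end $\zeta=\zeta_P(w)$, and take $0<\theta<1$. As $N_P$ has relative degree zero, $\zeta-\zeta_P(w)$ extends to a smooth defining function for $P$ on a tubular neighborhood. Restrict it to any other irreducible holomorphic curve in that neighborhood. Its zeros count positively. The curve has at least one puncture, and near each puncture the function is holomorphic and tends to zero. This is impossible, since the zeros of a function on a closed surface have total count zero. So the multiples of $P$ are isolated for every such $J'$.

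We now induct on the \emph{defect} $\sum(d_k-1)$, summed over the components along which the Nijenhuis tensor is not identically zero. Defect zero is Theorem~\ref{thm:Gerig}(b) together with Proposition~\ref{prop:sign}. Otherwise choose a component $(P,d)$ that contributes to the defect.

\emph{Step 2: planes.} If $P$ is a plane, use the path of Lemma~\ref{lem:Nijenhuis}. By Step 1, $\cC$ is isolated in one fixed neighborhood along the whole path. So $n$ is constant by Lemma~\ref{lem:local}. The weight $q$ is constant too, and at the end of the path the defect is smaller.

\emph{Step 3: tori along generic paths.} Let $P$ be a torus, and let $U_P$ be a tubular neighborhood of it that misses the other components and the constraints. Consider pairs $(J'',P')$ where $J''=J'$ outside $U_P$, and $P'\subset U_P$ is a nondegenerate torus homologous to $P$. Let $e(J'',P')$ be the value of $n-q$ on the current obtained by replacing $(P,d)$ with $(P',d)$. It is locally constant, by Lemma~\ref{lem:local} and Theorem~\ref{thm:tori}(a).

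Take a generic path $J_t$ and a point $(t_0,P_0)$ of the 1-manifold of tori in the class $[P]$. The sum of $n-q$ over the currents near $dP_0$ is the same on both sides of $t_0$, by Lemma~\ref{lem:local} and Theorem~\ref{thm:tori}(b). Such a current consists of tori $(P_i,d_i)$ with $[P_i]=k_i[P]$ and $\sum k_id_i=d$. We have $\sum(d_i-1)<d-1$ unless there is a single torus, with $k_1=1$. By induction, only these last currents contribute. So $e$ is unchanged if the 1-manifold crosses the level $t_0$, and changes sign if it turns back there. Thus $|e|$ is constant on each component of the 1-manifold.

\emph{Step 4: reaching a flat torus.} By the formula for the change of $D_P$ in the proof of Lemma~\ref{lem:Nijenhuis}, we can vary the zeroth order term of $D_P$ freely while keeping $P$ holomorphic. Perturb $J'$ so that the complex linear part of $D_P$ defines a non-torsion line bundle. Then take the path of Lemma~\ref{lem:Nijenhuis}. At its end $P$ is nondegenerate, and $e=0$ by induction.

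Perturb the interior of the path so that $D_P$ is invertible except at finitely many times, where its kernel is spanned by one section $v$. Adding a term $|\zeta|^2S'$ to the almost complex structure does not change $D_P$. It adds $|v|^2$ times an arbitrary section to the quadratic term of the equation for nearby curves. So we can make that term nonzero in the cokernel at each of these times. The projection $(J'',P')\mapsto J''$ then has a fold there.

The two sides of a fold are joined by an arc lying over a segment transverse to the image of the fold. Away from the folds, the projection is a local diffeomorphism. The endpoints of our path are therefore joined by finitely many arcs, each lying in a transversely cut out moduli space over a path. We may take their junctions to be nondegenerate. These arcs persist when the paths are made generic. Step 3 now gives $e(J',P)=0$, which completes the induction.
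\end{proof}

\section{Relation of the Seiberg--Witten counts}\label{sec:closed}

Equip $\overline\nN_k$ with the metric and perturbation of \cite[\S5]{G2}. On a core $S^1\times B^3$, the scalar curvature is positive and the perturbation is small. Across a collar, these interpolate to Taubes' data on the end. By \eqref{eq:orSW}, an index zero solution asymptotic to $\fc_\Theta$ determines an isomorphism $o(\Theta)\to\LL(\overline\nN_k)$. Summing over these solutions defines
\[
\kappa_k:ECC^L_*(Y_k)\to\LL(\overline\nN_k).
\]

\begin{lemma}\label{lem:kappa}
On cycles, $\kappa_k$ factors through an isomorphism $ECH_{\min}(Y_k)\to\LL(\overline\nN_k)$.
\end{lemma}

\begin{proof}
Orient $\LL(\overline\nN_k)$, and compare \eqref{eq:orSW} with the orientations of \cite{KM2}. The restriction $H^1(\nN_k;\ZZ)\to H^1(Y_k;\ZZ)$ is onto, so the space of configurations on $\overline\nN_k$ asymptotic to $\fc_\Theta$ is connected. On it, the two orientations differ by a sign depending only on $\Theta$. We absorb this sign into the generator. Both systems respect gluing, so they then agree on $\RR\times Y_k$ as well.

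By Theorem~\ref{thm:counts}(a), $ECC^L_*$ is now identified with the filtered Kronheimer--Mrowka cochain complex, and $\kappa_k$ is the pairing with the relative invariant of $S^1\times B^3$. The same holds for every $L'$-flat approximation. All the orientations are continuous along the paths of Theorem~\ref{thm:Taubes}(c), so these identifications pass to the direct limit.

For the small perturbation, the relative invariant is given by a moduli space that consists of one point, asymptotic to the critical point $\mathfrak a_{-1}$ \cite[Lemma 5.3]{G2}. The group $\widehat{HM}_*(S^1\times S^2;\ZZ)$ is free, and $\mathfrak a_{-1}$ generates its top degree \cite[\S36]{KM2}. The interpolating collar induces an isomorphism over $\ZZ$. So the pairing is an isomorphism on the dual group, which is $ECH_{\min}(Y_k)$.
\end{proof}

Let $\kappa=\bigotimes_k\kappa_k$. By Proposition~\ref{prop:line}, an orientation of $H^0(Z;L_Z)$ gives a generator $\mathfrak o$ of $\LL(\overline\nN)\cong\LL(X)$. This is the homology orientation in Theorem~\ref{thm:main}. We take $\kappa^{-1}(\mathfrak o)$ as the generator which defines $Gr_{X,\omega}$.

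\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}(a)]
Insert long necks into $X$ along $Y$. Use Taubes' perturbation on $X_0$ and on the necks, and the perturbations above on $\nN$. With the conventions of \cite{T1}, the signed count of solutions for which $\alpha^{-1}(0)$ meets the constraints is $SW_X(\s)([\eta_1]\wedge\dots\wedge[\eta_p])$, in the chamber of $\omega$.

The compactness and gluing argument of \cite[\S5]{G2} does not involve coefficients. As the necks are stretched, it gives a compact one-dimensional cobordism from this set of solutions to
\[
\bigsqcup_{\mathcal A(\Theta)<L}M_0(\overline\nN,\fc_\Theta)\times\M_\Theta ,
\]
where $M_0$ is the product of the index zero moduli spaces on the $\overline\nN_k$. The homology orientation $\mathfrak o$ orients this cobordism.

The monopoles $\fc_\Theta$ are irreducible and nondegenerate. So for long necks, the sign of a glued solution is computed by linear gluing. The isomorphisms \eqref{eq:orSW} respect gluing, and on $X$ they give the usual orientation. The sign of a glued solution is therefore the product of the signs of its two pieces. Summing, and applying Theorem~\ref{thm:counts}(b), we get
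\[
SW_X(\s)([\eta_1]\wedge\dots\wedge[\eta_p])\,\mathfrak o
=\sum_\Theta\kappa(\Theta)\sum_{\fd\in\M_\Theta}q(\fd)
=\kappa(\Phi_{Gr}).
\]
By Lemma~\ref{lem:kappa}, the right side equals $Gr_{X,\omega}(\s)([\eta_1]\wedge\dots\wedge[\eta_p])\,\mathfrak o$.
\end{proof}

\appendix
\section{Appendix: twisted zero-circles}

\begin{lemma}\label{lem:twisted}
For every $L$, a twisted zero-circle has a tubular neighborhood whose boundary carries an adapted contact form.
\end{lemma}

\begin{proof}
The model \cite[Appendix]{G1} is the quotient of Taubes' form
\[
\lambda_0=-(1-3\cos^2\vartheta)\,dt-\sqrt6\cos\vartheta\sin^2\vartheta\,d\varphi
\]
on $S^1\times S^2$ by $(t,\vartheta,\varphi)\mapsto(t+\pi,\pi-\vartheta,-\varphi)$. Away from the equator we use the construction of \cite[Lemma 3.9]{G1}. It changes the rotation angle of the polar orbit while keeping the direction in which the invariant tori twist. It then splits each Morse--Bott torus into a positive hyperbolic orbit and an elliptic orbit with small positive angle. We apply the same device near the equator.

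Put $x=-\sqrt6\cos\vartheta\sin^2\vartheta$ and reverse $t$. Then $\lambda_0=x\,d\varphi-K\,dt$ with $K=-1+\frac12x^2+O(x^4)$. Suppose $K$ is changed near $x=0$ by a $C^1$-small function invariant under $(x,\varphi)\mapsto(-x,-\varphi)$. The new form descends to the quotient, and its Reeb flow is a reparametrized suspension of the Hamiltonian flow of $K$. By Gray stability it is equivalent to a rescaling of $\lambda_0$ by a function close to 1. So it is realized by moving the boundary of the neighborhood.

First add $\varepsilon\sin^2\varphi$ to $K$, cut off outside a thin band about $x=0$. If the band is thin and $\varepsilon$ is then taken small, its only Reeb orbits of action less than $L$ lie over the four critical points. The saddles $(0,\pm\pi/2)$ are exchanged by the involution, and they give one positive hyperbolic orbit.

Near each of the minima $(0,0)$ and $(0,\pi)$, the Hamiltonian is a function $k(I)$ of the action variable, with $k'$ small and positive. The corresponding orbit in the quotient has rotation angle $\frac12(1+k'(0))$. Change $k$ on a very short interval $[0,I_0]$ so that this angle is a small positive irrational number, and so that $k''>0$ except where $k'$ is small and positive. This changes $K$ by $O(\sqrt{I_0})$ in $C^1$. The new orbits of action less than $L$ fill finitely many Morse--Bott tori on which $k''>0$. These twist in the same direction as the tori of $\lambda_0$, on which $K''>0$ near $x=0$. Split them as in \cite{G1}, and take a nondegenerate $L$-flat approximation.
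\end{proof}

\end{document}
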